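\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\title{EXACT NONCOMMUTATIVITY OF THE BOUNDARY STRING OF AN OPEN MEMBRANE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the equal time bracket of the boundary string of a Nambu-Goto membrane ending on a $p$-brane in a constant three form. The result is exact in the three form and holds at every smooth solution whose boundary sees a subcritical electric field. The chain of boundary constraints is shown to be infinite, and the bracket is obtained from the construction of Peierls. On the M5-brane it is built from the open membrane metric and theta parameter proposed earlier on indirect grounds. We also prove that the nonlinear self-duality condition of the M5-brane is equivalent to the absence of birefringence for waves bound to the edge of the membrane.
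\end{abstract}

\section{Introduction:}

The commutator of the end points of an open string in a constant two form $B$ is known exactly. It is the antisymmetric part of $(\eta+B)^{-1}$, whose symmetric part is the inverse open string metric \cite{ch,sw}. One would like a similar formula for the closed string which bounds an open membrane in a constant three form $A$. Here the field equations and the boundary conditions are both nonlinear, and all the results known to us involve an approximation. Bergshoeff, Berman, van der Schaar and Sundell \cite{bbss} kept only the Wess-Zumino term. Kawamoto and Sasakura \cite{ks} treated a thin membrane, with a quadratic kinetic term, to second order in $A$. Das, Maharana and Melikyan \cite{dmm} kept the nonlinear action and expressed the Dirac bracket for weak $A$ through the inverse of an operator built from finitely many constraints (see also \cite{other}). The closest result is that of Berman and Pioline \cite{bp}. They found the coefficient $h/(1+h^2)$, to all orders in a single magnetic component $h$, for thin ribbons described by their lowest transverse mode. For the five-brane, an open membrane metric \cite{bbss,gw,vds} and a three-index theta parameter \cite{theta,bv} were identified using the five-brane equations, supergravity and dimensional reduction. Their origin in the membrane was posed as a problem in \cite{bv}.

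In this paper we compute the bracket with no expansion in $A$, no truncation of modes and no restriction on the width of the membrane. We use the Peierls bracket \cite{peierls}, which is determined exactly by the linear response of a solution to a source. (Covariant phase space methods were applied to the open string in \cite{ddm}.) The general result is eq.~(\ref{main}). On the five-brane it becomes eq.~(\ref{m5}), in which the full tensors of \cite{gw,theta} appear, for a boundary string of any shape and in any state of motion that leaves the membrane transverse to the brane. Along the way we find that the chain of constraints does not terminate, contrary to \cite{dmm}. Finally, we show that the waves which run along the boundary single out the five-brane backgrounds among all constant three forms in six dimensions.

\section{The Action}

We use the signature $(-,+,\dots,+)$ and the action
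\begin{equation}
S=-T\int_{\Sigma_3}d^3\xi\left(\sqrt{-g}-\frac16\varepsilon^{ijk}\partial_iX^M\partial_jX^N\partial_kX^PA_{MNP}\right),\qquad \varepsilon^{012}=1 .
\label{action}
\end{equation}
Here $g_{ij}=\partial_iX\cdot\partial_jX$ and $\xi=(\tau,\sigma_1,\sigma_2)$, with $0\le\sigma_1\le\pi$ and $\sigma_2\equiv\sigma$ periodic. A dot and a prime denote $\partial_\tau$ and $\partial_\sigma$. At fixed tension, the first order action used in \cite{dmm} gives the same equations for $X$. The two ends lie on rigid, flat, parallel $p$-branes with coordinates $x^\mu$, $\mu=0,\dots,p$. We write formulas for the boundary world sheet $\Gamma$ at $\sigma_1=0$. Those for the other end follow from $A\to-A$.

By an observable we mean a reparametrization invariant functional $F$ of $\Gamma$, with
\begin{equation}
\delta F=\int d\tau\,d\sigma\,J_\mu\,\delta X^\mu,\qquad J_\mu\dot X^\mu=J_\mu X'^\mu=0,
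\label{obs}
\end{equation}
where $J$ is smooth and of compact support. The action $S+F$ leads to $\partial_i(\sqrt{-g}\,g^{ij}\partial_jX)=0$ and to the boundary condition
\begin{equation}
\sqrt{-q}\;n_\mu+A_{\mu\nu\rho}\dot X^\nu X'^\rho=-\frac1T J_\mu .
\label{bc}
\end{equation}
Here $q$ is the determinant of the metric of $\Gamma$, and $n$ is the inward unit vector tangent to the membrane and normal to $\Gamma$.

For a vector $w$ along the brane we write $|w|=\sqrt{|w^2|}$ and
\[
(A_w)_{\mu\nu}=A_{\mu\nu\rho}w^\rho .
\]
If $u$ is timelike, $A_u/|u|$ is the electric field in the rest frame of $u$. We call $u$ \emph{subcritical} if $\|A_u\|<|u|$, in the operator norm of the Euclidean space $u^\perp$. We call a solution with $J=0$ \emph{regular} if it is a smooth timelike immersion, its slices of constant $\tau$ are spacelike, and each boundary carries a smooth subcritical tangent vector field. This is our only hypothesis. It does not bound the magnetic field in the frame of $u$.

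Let $(e_0,e_2)$ be an orthonormal frame of $\Gamma$, oriented like $(\dot X,X')$, and let $N$ be the Euclidean space of vectors along the brane and normal to $\Gamma$. By (\ref{bc}), the projection of $n$ on the brane is
\begin{equation}
v=-A_{e_2}e_0=A_{e_0}e_2\in N .
\label{v}
\end{equation}
Choosing $e_0$ subcritical, we see that $|v|<1$, so that a regular membrane meets the brane at a nonzero angle. The part of $y\in N$ normal to the membrane is $\hat y=y-(v\cdot y)n$, and
\begin{equation}
\gamma(y,z)\equiv\hat y\cdot\hat z=y\cdot z-(v\cdot y)(v\cdot z)
\end{equation}
is a positive metric on $N$.

We will need two algebraic facts. On the spaces spanned by $(e_0,N)$ and by $(e_2,N)$, respectively,
\begin{equation}
\eta+A_{e_2}=\begin{pmatrix}-1&v^t\\-v&1+A_{e_2}|_N\end{pmatrix},\qquad
\eta+iA_{e_0}=\begin{pmatrix}1&-iv^t\\ iv&1+iA_{e_0}|_N\end{pmatrix}.
\end{equation}
The Schur complements of the upper left entries are $\gamma+A_{e_2}|_N$ and $\gamma+iA_{e_0}|_N$. This gives the following.

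(a) If $w$ is spacelike and tangent to $\Gamma$, then $|w|\eta+A_w$ is invertible. Between covectors which annihilate $T\Gamma$, its inverse equals $(|w|\gamma+A_w|_N)^{-1}$.

(b) If $u$ is timelike and tangent to $\Gamma$, the hermitian forms $|u|\gamma+iA_u|_N$ and $|u|\eta+iA_u$ have kernels of equal dimension. If $u$ is subcritical, the first is positive definite, that is, $|A_u(y,z)|<|u|\,|\hat y|\,|\hat z|$ for nonzero $y,z\in N$.

\section{Constraint analysis:}

Let us linearize about a regular solution. Up to reparametrizations, a variation is described by its part $\phi$ normal to the membrane. This obeys the Jacobi equation
\begin{equation}
\nabla^i\nabla_i\phi+\mathcal K^{ij}(\mathcal K_{ij}\cdot\phi)=0,
\label{jacobi}
\end{equation}
where $\nabla$ is the normal connection and $\mathcal K_{ij}$ is the second fundamental form. On the boundary $\delta X$ lies along the brane, and after a reparametrization of $\Gamma$ it is a vector $y\in N$. Thus $\phi=\hat y$ on $\Gamma$, and the boundary value of $\phi$ lies in the subbundle $E=\{\hat y:y\in N\}$.

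The components of (\ref{bc}) along $\Gamma$ hold identically, so it is enough to contract it with $z\in N$. Since $n\cdot\delta n=0$ and $z=\hat z+(v\cdot z)n$, we have
\[
z\cdot\delta n=\hat z\cdot\delta n=\hat z\cdot n^i\partial_i\delta X=\hat z\cdot\big(\nabla_n\phi+(v\cdot y)\,\mathcal K_{ij}n^in^j\big).
\]
Because $y$ is normal to $\Gamma$, neither $\delta\sqrt{-q}$ nor the parts of $\dot y$ and $y'$ tangent to $\Gamma$ contain derivatives of $y$. The linearized boundary condition is therefore
\begin{equation}
\sqrt{-q}\;\hat z\cdot\nabla_n\phi+A_{X'}(z,\dot y)-A_{\dot X}(z,y')+Z(z,y)=-\frac1T J(z)\qquad\text{for all }z\in N .
\label{lbc}
\end{equation}
Here $\dot y$ and $y'$ are projected on $N$, and $Z$ is a smooth bilinear form without derivatives, linear in the extrinsic curvatures. Its value will not be needed.

Before solving these equations, let us see why a finite matrix of constraints is not sufficient. Choose constant $e_0,e_2$ with $|v|<1$ in (\ref{v}), and a unit vector $m$ normal to the brane. Then
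\begin{equation}
X=\tau e_0+\sigma_1n+\sigma e_2,\qquad n=v+\sqrt{1-v^2}\;m
\label{plane}
\end{equation}
is a solution. For $\phi=\hat y(\tau,\sigma_1,\sigma)$, eqs.~(\ref{jacobi}) and (\ref{lbc}) with $J=0$ reduce to
\begin{equation}
\Box y=0,\qquad \gamma\,\partial_1y+A_{e_2}\dot y-A_{e_0}y'\,\Big|_{\sigma_1=0}=0 ,
\label{flat}
\end{equation}
with all forms restricted to $N$. Describe nearby membranes, in the full nonlinear theory, as graphs $\phi$ over (\ref{plane}). Near the boundary take the initial data
\[
\phi=\sigma_1^{2k+1}\,\hat z,\qquad\dot\phi=0,\qquad k\ge1,\quad 0\ne z\in N .
\]
They agree with those of (\ref{plane}) to order $2k$ at the boundary. Hence they satisfy every local boundary constraint with at most $2k$ derivatives. The bulk equation has the form $\Box\phi=O(\partial\phi\,\partial\phi\,\partial^2\phi)$. It fixes the Taylor series of the evolution at $\tau=\sigma_1=0$, which begins with
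\[
\tfrac12\left[(\sigma_1+\tau)^{2k+1}+(\sigma_1-\tau)^{2k+1}\right]\hat z .
\]
The left side of (\ref{bc}), contracted with $z$, then begins with $(2k+1)\,\tau^{2k}\,\gamma(z,z)\neq0$, because the nonlinear terms are $O(\tau^{4k})$. The boundary condition is not preserved.

Since $k$ is arbitrary, no finite set of local constraints ensures that all time derivatives of the boundary condition vanish. The argument concerns only the surface swept out in the target space, so it is independent of the gauge. The infinite chain found in static gauge in \cite{ks} is thus present in general. In \cite{dmm} the chain was ended by solving the consistency condition of the secondary constraint for a Lagrange multiplier. That condition carries a brane index, whereas the multiplier is a scalar, and the example shows that it cannot remove all the components.

\section{The retarded solution:}

We now show that (\ref{jacobi}) and (\ref{lbc}) have a unique retarded solution, and derive an estimate for it. We use the energy method \cite{lm}. The point which needs care is that the boundary condition contains tangential derivatives. Subcriticality plays the role that strong ellipticity has for Euclidean problems of this kind \cite{ae}.

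We work on a compact interval of $\tau$. Extend the subcritical vector fields, taken future directed, to a timelike field $u$ on $\Sigma_3$ with $u(\tau)=1$, and choose $\sigma_1,\sigma$ constant along its flow. Then $\dot X$ is subcritical on the boundary, $g^{00}<0$, and the block $g^{ab}$, $a,b=1,2$, of the inverse metric is positive definite. Identify the normal bundles of the slices by a metric connection which preserves $E$ on the boundary. Let $\mathcal V$ be the space of $H^1$ normal fields on a slice with boundary values in $E$. We denote the $L^2$ and $H^1$ norms by $\|\cdot\|$ and $\|\cdot\|_1$.

Multiply (\ref{jacobi}) by $-\sqrt{-g}\,\chi$, where $\chi\in\mathcal V$ has boundary value $\hat z$. Integrating over a slice and using (\ref{lbc}), we obtain
\begin{equation}
\mathsf m(\chi,\ddot\phi)+\mathsf c(\chi,\dot\phi)+\mathsf k(\chi,\phi)+\mathsf l(\chi,\phi)=\int d^2\sigma\,\chi\cdot f+r(\chi).
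\label{weak}
\end{equation}
In our problem $f=0$ and $r(\chi)=T^{-1}\oint d\sigma\,J(z)$, but we allow any $f\in L^2$ and $r\in\mathcal V^*$ depending smoothly on $\tau$. The forms are
\begin{align}
\mathsf m(\chi,\phi)&=-\int d^2\sigma\sqrt{-g}\,g^{00}\,\chi\cdot\phi,\nonumber\\
\mathsf c(\chi,\phi)&=\int d^2\sigma\sqrt{-g}\,g^{0a}(\nabla_a\chi\cdot\phi-\chi\cdot\nabla_a\phi)-\oint d\sigma\,A_{X'}(z,y)+\mathsf c_0(\chi,\phi),\nonumber\\
\mathsf k(\chi,\phi)&=\int d^2\sigma\sqrt{-g}\,g^{ab}\,\nabla_a\chi\cdot\nabla_b\phi+\oint d\sigma\,A_{\dot X}(z,y'),
\end{align}
where $\mathsf c_0$ is bounded on $L^2\times L^2$. The form $\mathsf l$ is of \emph{lower order}, by which we mean a sum of bulk terms with at most one derivative and boundary terms with none. Note that $\mathsf m$ is positive and $\mathsf c-\mathsf c_0$ is antisymmetric.

Define a two form $b$ on the normal bundle over $\Gamma$ by $b(\hat z,\hat y)=A_{\dot X}(z,y)$, with $E^\perp$ in its kernel. Extend it smoothly to a collar and multiply by a cutoff with values in $[0,1]$. By Stokes' theorem, the boundary term of $\mathsf k$ equals the symmetric expression
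\[
-\int d^2\sigma\,\big[b(\nabla_1\chi,\nabla_2\phi)+b(\nabla_1\phi,\nabla_2\chi)\big]
\]
up to lower order terms, which we put in $\mathsf l$. On the boundary we have
\[
\sqrt{-g}=\frac{\sqrt{-q}}{n^1},\qquad g^{ab}=n^an^b+\delta^a_2\delta^b_2\,\frac{|\dot X|^2}{-q},
\]
so that the integrand of $\mathsf k(\phi,\phi)$ there is
\begin{equation}
\frac1{n^1}\left[\sqrt{-q}\,|n^a\nabla_a\phi|^2+\frac{|\dot X|^2}{\sqrt{-q}}\,|\nabla_2\phi|^2-2\,b(n^a\nabla_a\phi,\nabla_2\phi)\right].
\end{equation}
This is positive definite by (b). If the collar is thin enough, the integrand is positive definite on the whole slice.

Stokes' theorem also turns a boundary term without derivatives into bulk terms with at most one derivative. If a term $\mathsf l'(\chi,\phi)$ of $\mathsf l$ has its derivative on $\chi$, we add $\mathsf l'(\chi,\phi)+\mathsf l'(\phi,\chi)$ to $\mathsf k$ and subtract it from $\mathsf l$. We do the same with a large multiple of the $L^2$ product. After this $\mathsf k$ is symmetric and bounded on $\mathcal V$, and
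\[
\mathsf k(\phi,\phi)\ge C^{-1}\|\phi\|_1^2,\qquad|\mathsf l(\chi,\phi)|\le C\|\chi\|\,\|\phi\|_1 .
\]
Now put $\chi=\dot\phi$ in (\ref{weak}). The antisymmetric part of $\mathsf c$, which contains the magnetic field, drops out. The energy $\mathcal E=\mathsf m(\dot\phi,\dot\phi)+\mathsf k(\phi,\phi)$ obeys
\[
\dot{\mathcal E}\le C\mathcal E+2\|f\|\,\|\dot\phi\|+2\frac{d}{d\tau}\big[r(\phi)\big]-2\dot r(\phi).
\]
If $\phi$, $f$ and $r$ vanish at early times, Gronwall's inequality gives
\begin{equation}
\|\phi(\tau)\|_1+\|\dot\phi(\tau)\|\le C\int^\tau d\tau'\,\big(\|f\|+\|\dot r\|_{\mathcal V^*}\big),
\label{est}
\end{equation}
where $C$ depends only on the background solution. This proves uniqueness among smooth functions of $\tau$ with values in $\mathcal V$.

For existence, restrict (\ref{weak}) to an increasing sequence of finite dimensional subspaces with dense union in $\mathcal V$. The retarded solutions of the resulting ordinary differential equations obey (\ref{est}) uniformly. Their $\nu$-th time derivatives obey equations of the same type. Indeed, $\mathsf c$ changes by $\nu\dot{\mathsf m}$, the form $\mathsf l$ changes by the lower order form $\nu\dot{\mathsf c}+\binom\nu2\ddot{\mathsf m}$, and the terms with fewer than $\nu$ time derivatives of $\phi$ can be included in $r$. Then $\|\dot r\|_{\mathcal V^*}\le C(1+\sum_{k\le\nu}\|\partial_\tau^k\phi\|_1)$. Induction on $\nu$ and Gronwall's inequality bound all time derivatives uniformly in $\mathcal V$. A weakly convergent subsequence gives the retarded solution, as a smooth function of $\tau$ with values in $\mathcal V$. The advanced solution is obtained in the same way.

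\section{Peierls brackets:}

Let $y_F$ be the boundary value of the retarded solution for the source $J$ of an observable $F$. The Peierls bracket is
\begin{equation}
\{F,\widetilde F\}=\int d\tau\,d\sigma\,\big[\widetilde J(y_F)-J(y_{\widetilde F})\big].
\label{peierls}
\end{equation}
By Green's identity, the retarded minus the advanced solution is the Hamiltonian vector field of $F$ for the canonical symplectic form restricted to solutions. Thus (\ref{peierls}) is the inverse of the restricted form, which is what the Dirac bracket computes when every constraint is included \cite{peierls,cps}. The use of linearized equations is not an approximation here, since a bracket at a point of phase space involves only the tangent space at that point.

To reach a sharp time, take $\tau$ to be a target space time, for example $X^0$. Let $\mathcal F$ be a smooth functional of unparametrized loops, let $\Gamma_\tau$ be the boundary string at time $\tau$, and set
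\[
F_\epsilon=\int\frac{d\tau}{\epsilon}\,\varrho(\tau/\epsilon)\,\mathcal F(\Gamma_\tau).
\]
The profile $\varrho$ is smooth, is supported in $[-1,1]$ and has integral one. The source is then
\begin{equation}
J_\mu=\epsilon^{-1}\varrho(\tau/\epsilon)\,j_\mu(\tau,\sigma),\qquad j_\mu\dot X^\mu=j_\mu X'^\mu=0,
\label{source}
\end{equation}
with $j$ smooth and independent of $\epsilon$. Only (\ref{source}) will be used.

Such a source sends a thin wave front into the membrane. Let $\beta(\tau,\sigma)$ be the positive root of $g^{00}-2\beta g^{01}+\beta^2g^{11}=0$ on $\Gamma$, and set $\psi=\tau-\beta\sigma_1$. Using $g^{00}g^{11}-(g^{01})^2=g_{22}/g$, we find
\begin{equation}
g^{ij}\partial_i\psi\,\partial_j\psi=O(\sigma_1),\qquad
\sqrt{-q}\;\partial_n\psi\,\big|_\Gamma=\sqrt{-g}\,(g^{01}-\beta g^{11})=-|X'| .
\label{phase}
\end{equation}
Define $y_0\in N$ by
\begin{equation}
|X'|\,\gamma(z,y_0)-A_{X'}(z,y_0)=\frac1T\,j(z)\qquad\text{for all }z\in N,
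\label{y0}
\end{equation}
and let $U$ be a smooth normal field, independent of $\epsilon$, equal to $\hat y_0$ on $\Gamma$. With $H(t)=\int_{-\infty}^t\varrho$, consider
\[
\phi_0=H(\psi/\epsilon)\,U .
\]
For $\tau\le\epsilon$ this is supported in $\tau\ge-\epsilon$, $\sigma_1\le C\epsilon$. We estimate the sources $f$ and $r$ in the equation (\ref{weak}) for the error $\Delta=\phi-\phi_0$.

In the bulk, the only term with a factor $\epsilon^{-2}$ is multiplied by $g^{ij}\partial_i\psi\partial_j\psi=O(\epsilon)$. Hence $f=O(\epsilon^{-1})$ on a strip of width $O(\epsilon)$, and $\int^\epsilon\|f\|\,d\tau=O(\epsilon^{1/2})$. In (\ref{lbc}), the terms of order $\epsilon^{-1}$ cancel by (\ref{phase}) and (\ref{y0}). What remains is $H(\tau/\epsilon)$ times a smooth function, so that $\int^\epsilon\|\dot r\|_{\mathcal V^*}d\tau=O(1)$.

By (\ref{est}), $\|\Delta\|_1$ and $\|\dot\Delta\|$ are bounded for $|\tau|\le\epsilon$, uniformly in $\epsilon$. Integrating the second bound gives $\|\Delta\|=O(\epsilon)$. The trace inequality $\|\Delta\|_{L^2(\partial)}^2\le C\|\Delta\|\,\|\Delta\|_1$ then yields
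\begin{equation}
y_{F_\epsilon}=H(\tau/\epsilon)\,y_0+O(\epsilon^{1/2})\qquad\text{in }L^2(d\sigma),\text{ uniformly for }|\tau|\le\epsilon .
\label{response}
\end{equation}
The same bound shows that the response at the other boundary is $O(\epsilon^{1/2})$.

Let $\widetilde F_\epsilon$ be a second observable, with data $\tilde\varrho$ and $\tilde\jmath$. By (a) and (\ref{y0}),
\begin{equation}
\tilde\jmath(y_0)=\frac1T\,j_\mu W^{\mu\nu}\tilde\jmath_\nu,\qquad W\equiv\big(|X'|\,\eta+A_{X'}\big)^{-1}.
\label{W}
\end{equation}
The velocity of the string, which entered through $\gamma$, has disappeared. Put
\[
s=\int dt\,dt'\,\varrho(t)\,\tilde\varrho(t')\,\sgn(t-t'),
\]
so that $\int\tilde\varrho H=(1-s)/2$ and $\int\varrho\widetilde H=(1+s)/2$. Inserting (\ref{response}) in (\ref{peierls}), we arrive at our main result. \emph{At every regular solution,}
\begin{equation}
\{F_\epsilon,\widetilde F_\epsilon\}=\frac1T\oint d\sigma\;j_\mu\left(W^{[\mu\nu]}-s\,W^{(\mu\nu)}\right)\tilde\jmath_\nu\,\Big|_{\tau=0}+O(\epsilon^{1/2}),
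\label{limit}
\end{equation}
where $W^{[\mu\nu]}$ and $W^{(\mu\nu)}$ are the antisymmetric and symmetric parts of $W$. Observables on different boundaries commute in the limit.

The profiles enter only through $s$. The symmetric term is a jump proportional to $\sgn(\tau-\tau')$, which is present even for $A=0$, as it is for the end point of a string. It vanishes whenever the two observables are given the same profile. The equal time bracket is therefore independent of that profile, and equals
\begin{equation}
\boxed{\;\{X^\mu(\sigma),X^\nu(\sigma')\}=\frac1T\left(\frac1{|X'|\,\eta+A_{X'}}\right)^{[\mu\nu]}\delta(\sigma-\sigma').\;}
\label{main}
\end{equation}
This formula is to be contracted with sources which annihilate $\dot X$ and $X'$. Coordinates in a definite gauge are a special case. For instance, in the gauge $X^0=\tau$, $X^1=\sigma$, the source belonging to $X^\nu$ is proportional to $\delta^\nu_\mu-\dot X^\nu\delta^0_\mu-X'^\nu\delta^1_\mu$. We see that each point of the boundary behaves like the end of an open string of tension $T|X'|$ in the two form $TA_{X'}$. The shape of the interior of the membrane does not enter.

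Let us compare with earlier results. To first order the kernel is $-A^{\mu\nu}{}_\rho X'^\rho/(T|X'|^2)$. This agrees with the linear term of \cite{ks}, where the three form has the opposite sign and $|X'|\simeq1$. The quadratic terms of \cite{ks} were found with the width of the membrane sent to zero first. They have no counterpart in (\ref{main}), which is odd in $A$. For $A=h\,dx^3\wedge dx^4\wedge dx^5$, and with $X_m=(X^3,X^4,X^5)$, we get
\begin{equation}
\{X^3(\sigma),X^4(\sigma')\}=\kappa\,X'^5\,\delta(\sigma-\sigma'),\qquad\kappa=-\frac{h}{T\,(|X'|^2+h^2|X_m'|^2)},
\label{mag}
\end{equation}
and its cyclic permutations. For a loop in the $345$ space this gives the coefficient $h/(1+h^2)$ of \cite{bp}. For large $h$ it gives the magnetic bracket of \cite{bbss}. Both comparisons are up to the choice of orientation.

The limit (\ref{limit}) is taken at a fixed smooth solution. It may not be interchanged with a second bracket, because the Hamiltonian vector field of $F_\epsilon$ itself varies on the scale $\epsilon$. In fact the limiting kernel is not in general a Poisson structure on loop space. To see this, use (\ref{mag}) in the gauge $X^1=\sigma$ for the three functionals $\oint X^5$, $\oint f_1X^3$ and $\oint f_2X^3$. If $f_1,f_2$ are supported on a straight segment with $X'^3=X'^4=0$, the cyclic sum of double brackets is $-2\kappa^2X'^5\oint f_1f_2'$. A similar nonassociativity is known for open strings in a varying two form \cite{nonass}.

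\section{The five-brane:}

We now take $p=5$. Up to Lorentz transformations, the constant solutions of the nonlinear self-duality condition of the five-brane \cite{hsw} are \cite{sw,bbss}
\begin{equation}
A=h_0\,dx^{012}+h\,dx^{345},\qquad(1-h_0^2)(1+h^2)=1,
\label{split}
\end{equation}
together with the null forms
\begin{equation}
A=h\,dx^+\wedge(dx^{12}\pm dx^{34}),\qquad x^+=x^0+x^5 .
\label{null}
\end{equation}
Here $dx^{012}=dx^0\wedge dx^1\wedge dx^2$ and so on, and we allow both chiralities. The forms (\ref{null}) are limits of (\ref{split}) under boosts in the $05$ plane with $h\to0$. We define
\begin{equation}
G_{\mu\nu}=\frac{\eta_{\mu\nu}+\frac14A_{\mu\rho\lambda}A_\nu{}^{\rho\lambda}}{\sqrt{1+\frac1{24}A_{\kappa\rho\lambda}A^{\kappa\rho\lambda}}},\qquad
\Theta^{\mu\nu\rho}=-G^{\mu\kappa}G^{\nu\lambda}A_{\kappa\lambda}{}^{\rho},
\label{GT}
\end{equation}
where $G^{\mu\nu}$ is the inverse of $G_{\mu\nu}$. The tensor $G$ is the Boillat metric of \cite{gw}, which lies in the conformal class of the open membrane metric. The tensor $\Theta/T$ is the theta parameter in eq.~(53) of \cite{theta} and eq.~(3.18) of \cite{bv}, with $\ell_p^3=1/T$. We derive the identities below for (\ref{split}). They extend to (\ref{null}) by continuity.

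Write $w=w_e+w_m$ for the parts of a vector along $012$ and $345$, and put $c=\sqrt{1+h^2}$. On these two blocks, $G=c^{-1}\eta$ and $G=c\,\eta$, while $\Theta=-c^2A$ and $\Theta=-c^{-2}A$. The matrix $A_w$ is block diagonal, with square $h_0^2(w_e^2-w_ew_e^t)$ on the first block and $-h^2(w_m^2-w_mw_m^t)$ on the second. With $\ell^2=w^2$, it follows that
\begin{equation}
(\ell+A_w)^{-1}=\frac{\ell-A_w-h_0^2\,w_ew_e^t/\ell}{D_e}\;\oplus\;\frac{\ell-A_w+h^2\,w_mw_m^t/\ell}{D_m},
\label{inv}
\end{equation}
where $D_e=w^2-h_0^2w_e^2$ and $D_m=w^2+h^2w_m^2$. The self-duality relation in (\ref{split}) makes the two denominators proportional:
\begin{equation}
D_e=c^{-1}G(w,w),\qquad D_m=c\,G(w,w).
\label{D}
\end{equation}
The terms of (\ref{inv}) containing $w_ew_e^t$ and $w_mw_m^t$ therefore combine into
\[
\frac{h^2}{c\,\ell\,G(w,w)}\,\big(w_mw_m^t-w_ew_e^t\big).
\]
This vanishes between covectors which annihilate $w$, since for them $j(w_e)=-j(w_m)$. The remaining terms are $(\ell\,G^{\mu\nu}+\Theta^{\mu\nu\rho}G_{\rho\lambda}w^\lambda)/G(w,w)$.

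The hypothesis of regularity also simplifies. From the eigenvalues of $A_u$, a timelike $u$ is subcritical exactly when $D_e$ and $D_m$ are negative at $w=u$. By (\ref{D}) this means $G(u,u)<0$, and any such $u$ is timelike. Let $q_e$ and $q_m$ be the pullbacks to $\Gamma$ of the two blocks of $\eta$, in an orthonormal frame, so that $\det(q_e+q_m)=-1$. Using (\ref{v}),
\begin{equation}
\det G|_\Gamma=\det(c^{-1}q_e+c\,q_m)=-1-h_0^2\det q_e+h^2\det q_m=v^2-1 .
\end{equation}
Hence $\Gamma$ has subcritical tangent vectors whenever $|v|<1$. The future directed ones form a convex cone, so a smooth field of them exists. Conversely, we saw in section 2 that regularity implies $|v|<1$.

We conclude that \emph{on the five-brane, (\ref{limit}) holds at every smooth timelike solution with spacelike slices whose boundary is timelike and which is nowhere tangent to the brane along its boundary. The equal time bracket is}
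\begin{equation}
\boxed{\;\{X^\mu(\sigma),X^\nu(\sigma')\}=\frac1T\,\frac{\Theta^{\mu\nu\rho}\,G_{\rho\lambda}X'^\lambda}{G(X',X')}\;\delta(\sigma-\sigma'),\;}
\label{m5}
\end{equation}
\emph{and the coefficient of the jump is} $W^{(\mu\nu)}=|X'|\,G^{\mu\nu}/G(X',X')$. As before, both are understood between sources of the form (\ref{source}). The metric and the theta parameter thus arise as the symmetric and antisymmetric parts of one boundary two point function, as they do for the string. At fixed $\Theta$, eq.~(\ref{m5}) is invariant under a rescaling of $G$, so it does not test the conformal factor proposed in \cite{vds,theta}.

\section{Boundary waves:}

The proportionality (\ref{D}) has a direct physical meaning. On the half plane $\sigma_1\ge0$, let us look for solutions of (\ref{flat}) bound to the edge,
\[
y=y_1\,e^{-|u|\sigma_1+i(k\sigma-\omega\tau)},\qquad u=k\,e_0+\omega\,e_2,\qquad|\omega|<|k| .
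\]
The crests move along $u$, and the boundary condition reads $(|u|\gamma+iA_u|_N)\,y_1=0$. By (b), a nonzero $y_1$ exists exactly when $P(u)=0$, where
\begin{equation}
P(w)=\ell^{-2}\det\big(\ell\,\delta^\mu_\nu+A^\mu{}_{\nu\rho}w^\rho\big),\qquad\ell^2=w^2 .
\end{equation}
For $p=5$ this is a quartic polynomial in $w$, and in general different polarizations travel at different speeds. We say that there is no birefringence if $P$ is the square of a real quadratic form.

On the five-brane, $P=D_eD_m=G(w,w)^2$. The edge waves of the membrane therefore travel on the light cone of $G$, which is also the cone of the five-brane's own fluctuations \cite{gw}. We now prove the converse: \emph{a real constant three form in six dimensional Minkowski space gives no birefringence only if it is Lorentz equivalent to (\ref{split}) or (\ref{null}).} The idea of selecting a nonlinear theory in this way goes back to Boillat, and was applied to the waves of the chiral two form itself by Bandos, Lechner, Sorokin and Townsend \cite{bire}. The self-duality condition is also known to follow from the $\kappa$-symmetry of the open supermembrane \cite{cs}. Here we use only a bosonic probe, and assume no duality relation for $A$.

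For two three forms put $(A\circ B)^\mu{}_\nu=\frac12A^{\mu\rho\lambda}B_{\nu\rho\lambda}$, and define
\[
R=A\circ A,\qquad L=\tfrac12({*A})\circ A .
\]
Then $A\wedge A_w=\pm2\,\iota_{Lw}\mathrm{vol}$, so $L$ is, up to a constant, the endomorphism introduced by Hitchin. We use the following facts about real three forms in six dimensions \cite{forms}. One has $L^2=\lambda\mathbf 1$ for a real number $\lambda$. If $\lambda>0$, then $A$ is a sum of volume forms on the two three dimensional eigenspaces of $L$. If $\lambda=0$, then in some basis of one forms $A$ is one of
\begin{equation}
0,\qquad\theta^{123},\qquad\theta^1\wedge(\theta^{23}+\theta^{45}),\qquad\theta^{156}+\theta^{264}+\theta^{345},
\label{normal}
\end{equation}
for which $L$ has rank $0$, $0$, $1$ and $3$ respectively.

Expanding the determinant gives $P=(w^2)^2+w^2\,(w\cdot Rw)+\langle\frac12A_w\wedge A_w,\frac12A_w\wedge A_w\rangle$. Since $\frac12A_w\wedge A_w=\pm\iota_w\iota_{Lw}\mathrm{vol}$, this is
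\begin{equation}
P=(w\cdot Lw)^2+w^2\left[w^2+w\cdot Rw-(Lw)^2\right].
\end{equation}
Suppose that $P=Q^2$. The polynomial $w^2$ is irreducible, so $\pm Q=w\cdot Lw+\mu\,w^2$ for a number $\mu$. Hence
\begin{equation}
\mathbf 1+R=(L+\mu)^t(L+\mu),
\label{sq}
\end{equation}
where the transpose refers to $\eta$.

We first show that $L$ is symmetric. Write $L=M+\Omega$, with $M$ symmetric and $\Omega$ antisymmetric. From $L^2=\lambda$,
\[
M\Omega=-\Omega M,\qquad M^2=\lambda-\Omega^2 .
\]
Decompose $A=A_++A_-$ with ${*A_\pm}=\pm A_\pm$, and let $R_\pm=A_\pm\circ A_\pm$. These matrices are symmetric and traceless. Their squares are scalars, by Hitchin's identity applied to $A_\pm$. The contraction of two epsilon tensors,
\[
({*A})\circ({*B})=B\circ A-\tfrac16A_{\mu\nu\rho}B^{\mu\nu\rho}\,\mathbf 1,
\]
shows that $A_+\circ A_-+A_-\circ A_+$ is a scalar. Therefore $R-R_+-R_-$ is a scalar. Also $M=\frac12(R_+-R_-)$, because the cross terms in $L$ are antisymmetric. Since $L^tL=\lambda-2\Omega^2+2M\Omega$, eq.~(\ref{sq}) becomes
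\begin{equation}
R_\pm=(\mu\pm1)M+M\Omega+Y,\qquad Y=\alpha-\Omega^2,
\label{Rpm}
\end{equation}
for some number $\alpha$.

A product of an odd number of factors $R_\pm$ has zero trace, because two cyclically adjacent factors must coincide and can be removed, until a single factor is left. Now $Y=\alpha-\lambda+M^2$ is even in $R_\pm$, so $\tr(Y^kR_\pm)=\tr(Y^kM)=0$. Moreover $\tr(Y^kM\Omega)=0$, since $Y^kM$ is symmetric. Eq.~(\ref{Rpm}) then gives $\tr Y^{k+1}=0$ for all $k\ge0$. Thus $Y$ is nilpotent and all eigenvalues of $\Omega^2$ equal $\alpha$. An element of $so(1,5)$ has one real pair and two imaginary pairs of eigenvalues, any of which may vanish. It follows that $\alpha=0$ and that $\Omega$ is nilpotent.

If $\Omega\ne0$, it generates a null rotation, so that $\Omega^3=0$ and $\Omega^2$ has rank one. As $M$ commutes with $\Omega^2$, we have $M\Omega^2=m_0\Omega^2$ for a number $m_0$, and $m_0^2=\lambda$. Squaring (\ref{Rpm}) gives
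\[
R_\pm^2=(\mu\pm1)^2\lambda-(\mu\pm1+m_0)^2\,\Omega^2 .
\]
These cannot both be scalars. Hence $\Omega=0$ and $L$ is symmetric.

It remains to go through the values of $\lambda$. Since $(Lw)^2=\lambda w^2$, a negative $\lambda$ would reverse the signature of $\eta$, which is impossible.

If $\lambda>0$, the eigenspaces of $L$ are orthogonal, so $A=h_0dx^{012}+h\,dx^{345}$ in some Lorentz frame and $P=D_eD_m$. The quadratic form $D_m$ is irreducible, so $D_e$ must be proportional to it. This is the relation in (\ref{split}).

If $\lambda=0$, the image of $L$ is totally null, so $L$ has rank at most one. In rank zero, $A$ is decomposable and $R$ has rank at most three. By (\ref{sq}) $R$ is a scalar, so it vanishes. For timelike $u$, the number $u\cdot Ru$ is the sum of the squares of the components of $A_u$ in the rest frame of $u$, and therefore $A=0$. In rank one, $A$ is the third form in (\ref{normal}), and $Lw$ is proportional to $\theta^1(w)\,t$, where $t$ spans the kernel of $A$. Symmetry of $L$ makes $\theta^1$ proportional to the metric dual of $t$, which is null because $\theta^1(t)=0$. Thus $A=dx^+\wedge(h_1dx^{12}+h_2dx^{34})$ in some Lorentz frame, and
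\[
P=\big(w^2+h_1^2(w^+)^2\big)\big(w^2+h_2^2(w^+)^2\big).
\]
This is a square only for $h_1=\pm h_2$, which is (\ref{null}). The proof is complete.

\section{Summary}

We have obtained the equal time bracket of the boundary string of an open membrane in closed form, eq.~(\ref{main}), to all orders in the three form and with the full Nambu-Goto dynamics. The chain of boundary constraints is infinite, but the retarded response takes all of it into account, and at short times this response is a single outgoing wave front. On the five-brane the bracket is expressed by the open membrane metric and theta parameter, eq.~(\ref{m5}). The same metric governs the waves bound to the edge of the membrane, and these are free of birefringence exactly when the three form obeys the nonlinear self-duality condition. The analysis is classical and bosonic, treats the branes as rigid and takes a smooth solution as given. Since the limiting kernel need not obey the Jacobi identity, its quantization is a separate problem, which we have not addressed.

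\end{document}
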